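\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}

\title{\Large\bfseries Hadwiger's Conjecture with Subpolynomial Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hadwiger's Conjecture, now known to be false, says that $t-1$ colours are enough to properly colour any $K_t$-minor-free graph. Van den Heuvel and Wood showed that $t-1$ colours are enough if each vertex may have $t-2$ neighbours of its own colour. We reduce this defect to $\exp(O(\sqrt{\log t\log\log t}))=t^{o(1)}$. The result holds for list colouring, where we also show that defect $\Omega(\log t/\log\log t)$ is necessary. With $(1+\varepsilon)t$ colours we obtain polylogarithmic defect. The upper bounds rest on an extremal result: in a $K_t$-minor-free graph, at most $(\log t)^{O(1)}|A|$ vertices outside a set $A$ have $t-1$ neighbours in $A$.
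\end{abstract}

\section{Introduction}

Hadwiger \cite{H43} conjectured in 1943 that $t-1$ colours are enough to properly colour any $K_t$-minor-free graph. This is true for $t\leq6$ \cite{RST}, but counterexamples for large $t$ were found in 2026 by OpenAI \cite{OAI1}. In the same year, Norin and Steiner \cite{NS} proved that $O(t)$ colours are enough, and OpenAI \cite{OAI2} proved the same for list colouring; see Postle and Wood \cite{PW} for explicit constants. Thus the colouring can be kept proper at the cost of a constant factor in the number of colours. Here we keep exactly $t-1$ colours, and ask how close to proper the colouring can be.

A colouring has \emph{defect $d$} if no vertex has more than $d$ neighbours of its own colour. It has \emph{clustering $c$} if no connected monochromatic subgraph has more than $c$ vertices. A graph is \emph{$q$-choosable with defect $d$} if, whenever each vertex is given a list of at least $q$ colours, there is a colouring from these lists with defect $d$.

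Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} proved that $K_t$-minor-free graphs are $(t-1)$-colourable with defect $O(t^2\log t)$, and that with $t-2$ colours no bound on the defect is possible. Their argument also works for lists; see \cite{OOW}. Van den Heuvel and Wood \cite{HW} lowered the defect to $t-2$ for ordinary colouring, and showed that $2t-2$ colours allow clustering $\lceil\frac12(t-2)\rceil$. Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} later proved that $t-1$ colours allow clustering bounded by a (very large) function of $t$. As far as we know, $t-2$ has remained the best bound on the defect; see \cite{GNTT} for a recent account.

Our main result makes the defect smaller than any fixed power of $t$, once $t$ is large. Logarithms are to base $2$, except for $\ln$.

\begin{thm}\label{Main}
There is a constant $c$ such that for $t\geq4$, every $K_t$-minor-free graph is $(t-1)$-choosable, and hence $(t-1)$-colourable, with defect $\exp\bigl(c\sqrt{\log t\,\log\log t}\,\bigr)$.
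\end{thm}

This is the case $j=0$ of the following trade-off, which gives polylogarithmic defect with $(1+\varepsilon)t$ colours for each fixed $\varepsilon>0$.

\begin{thm}\label{Tradeoff}
There is a constant $c$ such that for $t\geq4$ and $0\leq j\leq t-1$, every $K_t$-minor-free graph is $(t-1+j)$-choosable with defect
\[(\log t)^c\,\exp\Bigl(c\sqrt{\log\tfrac{t}{j+1}\cdot\log\log t}\,\Bigr).\]
\end{thm}

One would most like to replace the bound in Theorem~\ref{Main} by a constant. For lists, this is impossible.

\begin{thm}\label{Lower}
For all sufficiently large $t$, some $K_t$-minor-free graph is not $(t-1)$-choosable with defect $\log t/(13\log\log t)$.
\end{thm}

We do not close the gap between Theorems~\ref{Main} and~\ref{Lower}, and we do not decide whether constant defect is possible for ordinary colouring.

The proof in \cite{HW} partitions the graph into connected parts with a chordal quotient, and gives each part one colour. That method cannot prove Theorem~\ref{Main}, since Scott, Seymour and Wood \cite{SSW} showed that some part may have to contain a clique of size $\Omega(t^{1/3})$. We use the following extremal result instead.

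\begin{thm}\label{Count}
There is a constant $c$ such that for $t\geq4$, every $K_t$-minor-free graph $G$ and every $A\subseteq V(G)$, at most $(\log t)^c|A|$ vertices outside $A$ have at least $t-1$ neighbours in $A$.
\end{thm}

The graph $K_{t-2,n}$ shows that $t-1$ cannot be replaced by $t-2$. The argument of Edwards et al.\ \cite{EKKOS} gives the bound $O(t\sqrt{\log t})|A|$. The closest earlier result is that of Norin and Postle \cite{NP} on unbalanced bipartite graphs. It gives $O_\varepsilon(\log t)|A|$ for vertices with $(1+\varepsilon)t$ neighbours in $A$, but only a bound polynomial in $t$ at the exact threshold.

Section~\ref{Prelim} collects our tools. Theorem~\ref{Count} is proved in Section~\ref{Counting}, Theorem~\ref{Tradeoff} in Section~\ref{Colouring}, and Theorem~\ref{Lower} in Section~\ref{LowerBound}. We make no attempt to optimise constants.

\section{Preliminaries}\label{Prelim}

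\subsection{Notation and known results}

Throughout, $k=t-1$. Two disjoint sets of vertices are \emph{adjacent} if some edge joins them. A set of vertices is \emph{connected} if it induces a connected subgraph, and is \emph{dominating} if every other vertex has a neighbour in it. We use three published theorems, in which $c_1$ and $c_2$ are positive absolute constants.

\begin{thm}[Kostochka \cite{Kos}, Thomason \cite{Tho}]\label{KT}
Every graph with average degree $d\geq2$ has a complete minor of order at least $c_1d/\sqrt{\log d}$.
\end{thm}

\begin{thm}[Alon, Seymour and Thomas \cite{AST}]\label{Sep}
Let $G$ be a $K_t$-minor-free graph with $n$ vertices, and let $V\subseteq V(G)$. Then $V(G)=X_1\cup X_2$, where $|X_1\cap X_2|\leq t^{3/2}\sqrt n$, and the sets $X_1\setminus X_2$ and $X_2\setminus X_1$ are non-adjacent and each contain at most $\frac23|V|$ vertices of $V$.
\end{thm}

\begin{thm}[Censor-Hillel, Ghaffari and Kuhn \cite{CGK}]\label{CDS}
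Every $\kappa$-connected graph with $n$ vertices has at least $c_2\kappa/\log^5n$ pairwise disjoint connected dominating sets.
\end{thm}

We also use the symmetric Lov\'asz Local Lemma, and the following Chernoff bound: if $X$ is a sum of independent indicator variables and $y\geq6\,\mathbb{E}X$, then $\mathbb{P}(X\geq y)\leq2^{-y}$.

\subsection{Systems of Tokens}

A \emph{system} $(H,\T)$ consists of a graph $H$ and a finite family $\T$ of subsets of $V(H)$, called \emph{tokens}, with the following property. If for each token $T$ we add to $H$ a new vertex with neighbourhood $T$, then the resulting graph has no $K_{k+1}$ minor. Equal tokens are allowed and are counted separately. A token is \emph{$\ell$-complete} if it contains a (possibly empty) clique of $H$ with at least $k-\ell$ vertices.

To \emph{spend} a token $T$ at a vertex $v\in T$ means to add all edges between $v$ and $T\setminus\{v\}$, and to remove $T$ from $\T$. This corresponds to a contraction, so the result is a system. The same is true if we discard a token, delete a vertex, or contract an edge of $H$, replacing tokens by their images.

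The next two lemmas use contraction arguments of the kind found in \cite{EKKOS,NP}.

\begin{lem}\label{Stars}
Let $(H,\T)$ be a system, let $y\geq1$ and $0<p\leq1$, and let $X\subseteq V(H)$ become a clique on deleting at most $y$ vertices. Consider at most $k^3$ pairs of disjoint subsets of $X$, such that for each pair at least $5y(\ln k)/p$ tokens meet both sets. Then all these pairs can be made adjacent by spending at most $2p|\T|$ tokens.
\end{lem}

\begin{proof}
Say $X\setminus Y$ is a clique, where $Y\subseteq X$ and $1\leq|Y|\leq y$. Independently and with probability $p$, each token picks a uniformly random $v\in Y$, and is spent at $v$ if it contains $v$. A token meeting both sets of a non-adjacent pair contains a vertex of $Y$ in one of them. Hence the pair stays non-adjacent with probability at most $(1-p/y)^{5y(\ln k)/p}\leq k^{-5}$. By Markov's inequality, more than $2p|\T|$ tokens are spent with probability at most $\frac12$. Since $k^{-2}+\frac12<1$, some outcome is as required.
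\end{proof}

\begin{lem}\label{Finish}
Let $\ell\geq1$. If every token of a system $(H,\T)$ has exactly $k$ vertices and is $\ell$-complete, then $|\T|\leq(5\ell\ln k+1)|V(H)|$.
\end{lem}

\begin{proof}
Take a counterexample with $|V(H)|$ minimum, and a token $T$. Suppose that distinct $u,v\in T$ lie together in at most $5\ell\ln k+1$ tokens. Spend $T$ at $u$, discard the other tokens containing both $u$ and $v$, and contract $uv$. This gives a smaller counterexample. So any two vertices of $T$ lie together in at least $5\ell\ln k$ other tokens. By Lemma~\ref{Stars}, we can spend other tokens to make $T$ a clique. With the vertex representing $T$, this gives $K_{k+1}$, a contradiction.
\end{proof}

\subsection{Connected Dominating Sets}

From here until the end of Section~\ref{Counting}, $k$ is larger than a suitable absolute constant, and
\[L=2\lceil\log k\rceil\qquad\text{and}\qquad\Lambda=L^8.\]
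The next lemma is a rooted version of Theorem~\ref{CDS}. The layering argument in its proof comes from \cite{CGK}.

\begin{lem}\label{Gain}
Let $Z$ be a clique in a graph $J$ with at most $k^{10}$ vertices. Let $m\geq1$ and $\kappa\geq mL^7$ be integers. If $J-Z$ is $\kappa$-connected and each vertex of $Z$ has at least $\kappa$ neighbours outside $Z$, then $J$ has a $K_{|Z|+m}$ minor.
\end{lem}

\begin{proof}
Let $r=100L$. By Theorem~\ref{CDS}, $J-Z$ has $2rm$ disjoint connected dominating sets. Arrange them in $m$ groups of $2r$. Colour each vertex of $J-Z$ red or blue, independently and uniformly.

Consider a group $C_1,\dots,C_{2r}$, and let $W_i$ be the set of red vertices in $C_1\cup\dots\cup C_i$. The set $W_r$ dominates $J-Z$ with probability at least $1-k^{10}2^{-r}$. Assume that it does. Let $i>r$, and suppose that $W_{i-1}$ has $a\geq2$ components. The connected set $C_i$ has a neighbour of each component, and each of its vertices has a neighbour in some component. So each component is joined to another by a path with one or two internal vertices, all in $C_i$. These vertices are all red with probability at least $\frac14$. Since no new components appear, $W_i$ has at most $\frac78a$ components in expectation. Hence $W_{2r}$ is disconnected with probability at most $k^{10}(\frac78)^r$.

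As $m\leq k^{10}$, with probability at least $\frac12$ the red vertices of every group form a connected dominating set of $J-Z$. Now allocate each blue vertex to a uniformly random group. A given vertex of $Z$ has no blue neighbour allocated to a given group with probability at most $(1-\frac1{2m})^\kappa\leq e^{-L^7/2}$. So in some outcome we obtain $m$ disjoint connected sets, each dominating all of $J$. Together with the vertices of $Z$, they form the required minor.
\end{proof}

\section{Vertices with \boldmath$t-1$ Neighbours in a Given Set}\label{Counting}

To prove Theorem~\ref{Count}, we regard the neighbourhoods in $A$ as tokens, and repeatedly turn $\ell$-complete tokens into $\frac\ell2$-complete tokens. This is easy for a large family of nearly equal tokens, because a few of them can be spent for the benefit of the rest. We find such families in two steps. First we find many tokens that lie almost entirely in one set of size $k+\Lambda\ell$.

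The proof adapts Mader's argument \cite{Mad} for finding highly connected subgraphs.

\begin{lem}\label{Cluster}
Let $1\leq\lambda\leq\ell\leq k$ be integers, and let $b\geq\Lambda\ell$. Let $(H,\T)$ be a system with $|V(H)|\leq\min\{k+b,k^{10}\}$ and $|\T|\geq\Lambda^4(\ell/\lambda)^2b$, in which every token has at most $k$ vertices and is $\ell$-complete. Then there is a set $U$ of at most $k+\Lambda\ell$ vertices such that at least $\lambda|\T|/(\Lambda b)$ tokens have fewer than $2\lambda$ vertices outside $U$.
\end{lem}

\begin{proof}
Put $s=\Lambda\ell$, $\kappa=s/2$ and $N=\lambda|\T|/(\Lambda b)$, so that $N\geq\Lambda s^2/\lambda$. Suppose that there is no such set $U$. For $V\subseteq V(H)$ and $x\geq1$, define
\[w(V)=\sum_{T\in\T}\max\{0,\lambda-|T\setminus V|\}\qquad\text{and}\qquad g(x)=3Nx\log x.\]
We claim that every $V\subseteq V(H)$ satisfies
\begin{equation}\label{wg}
w(V)\leq g\bigl(\max\{|V|-k-\kappa,\ \kappa\}\bigr).
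\end{equation}
For $V=V(H)$ this gives $\Lambda Nb=\lambda|\T|\leq3Nb\log(k^{10})$, which is the desired contradiction.

Let $V$ be a minimal counterexample to \eqref{wg}. Call a token $T$ \emph{live} if $|T\setminus V|<\lambda$. If $|V|\leq k+s$ then $w(V)<\lambda N\leq g(\kappa)$. Hence $x:=|V|-k-\kappa>\kappa$. By minimality, each vertex of $V$ lies in more than $g(x)-g(x-1)\geq3N$ live tokens. Any live token contains a clique $Z\subseteq V$ with $k-2\ell\leq|Z|\leq k$; fix one such clique.

Restrict the system to $V$. Independently spend each live token at a uniformly random vertex of it in $V\setminus Z$, if there is one. Let $J$ be the resulting graph on $V$.

Consider a set $Y$ with $Z\subseteq Y\subseteq V$ and $|Y|=k+\kappa$. Note that $\kappa\leq|Y\setminus Z|\leq s$. Call a live token \emph{spread} if it has at least $\lambda$ vertices in $V\setminus Y$. By assumption, fewer than $N$ live tokens are not spread. A spread token is spent outside $Y$ with probability at least $\lambda/(\lambda+s)\geq\lambda/(2s)$. Let $X_1,X_2$ be one of the following:
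\begin{itemize}
\item[(a)] a single vertex of $Z$, and the set $V\setminus Y$; or
\item[(b)] a partition of $V\setminus Y$ with $1\leq|X_1|\leq|X_2|$.
\end{itemize}
We show that at least $N\max\{1,|X_1|/\kappa\}$ spread tokens meet both $X_1$ and $X_2$.

In case (a), more than $2N$ spread tokens contain the vertex. In case (b) with $|X_1|\leq\kappa$, we have $|X_1\cup Y|\leq k+s$, so fewer than $N$ live tokens miss $X_2$. Hence more than $N$ spread tokens contain a given vertex of $X_1$ and meet $X_2$. In case (b) with $|X_1|>\kappa$, say $a$ live tokens meet both sets. Then $w(V)\leq w(X_1\cup Y)+w(X_2\cup Y)+\lambda a$. Since $|X_1|+|X_2|=x$, minimality gives
\[\lambda a>g(x)-g(|X_1|)-g(|X_2|)\geq3N|X_1|.\]
As $\lambda\leq\kappa$, more than $2N|X_1|/\kappa$ of these tokens are spread.

If any of these spread tokens is spent outside $Y$, then $X_1$ and $X_2$ are adjacent in $J$. Since $\lambda N/(2s)\geq\Lambda\kappa$, they are non-adjacent with probability at most $\exp(-\Lambda\max\{\kappa,|X_1|\})$. For each value of $|X_1|$, there are at most $k^{30\max\{\kappa,|X_1|\}}$ choices of $Y$ and $X_1$. So in some outcome, $X_1$ and $X_2$ are adjacent for every choice.

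In this outcome, (a) shows that each vertex of $Z$ has at least $\kappa$ neighbours outside $Z$. Also $J-Z$ is $\kappa$-connected, since a smaller cutset could be extended to a set $Y$ violating (b). By Lemma~\ref{Gain} with $m=2\ell+1$, the graph $J$ has a $K_{k+1}$ minor. This contradiction proves \eqref{wg}.
\end{proof}

The second step finds nearly equal tokens inside such a set. We build a complete minor of order almost $k$ whose branch sets meet most tokens of a large subfamily. Cutting a branch set in two divides these tokens into two classes. If such divisions rarely cross, then many tokens are nearly equal. If they often cross, then there are enough spare pieces to complete a $K_{k+1}$ minor.

\begin{lem}\label{Ball}
Let $\ell$ be an integer with $\Lambda^{40}\leq\ell\leq k$, and let $\lambda=\lfloor\ell/\Lambda^{40}\rfloor$. Let $(H,\T)$ be a system with $|V(H)|\leq k+\Lambda\ell$ and $|\T|\geq\Lambda^{60}\ell$, in which every token is $2\ell$-complete and has between $k-2\lambda$ and $k$ vertices. Then there is a token $T_0$ such that at least $\Lambda^2\ell$ tokens $T$ satisfy $|T\cap T_0|\geq k-\ell/10$.
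\end{lem}

\begin{proof}
Put $s=\Lambda\ell$ and $N=|\T|$. In each token choose a clique with at least $k-2\ell$ vertices. Each of these misses at most $2s$ vertices of $H$, so all but at most $4s$ vertices lie in more than half of them. Any two such vertices are adjacent. Thus Lemma~\ref{Stars} is available throughout with $X=V(H)$ and $y=4s$.

\medskip\noindent\emph{Step 1: merging.}
We maintain a partition of $V(H)$ into connected \emph{parts}, initially singletons. Let $M=\lambda N/(20s)$. Suppose that the number of unspent tokens meeting both of two parts is positive but less than $M$. Then spend one of these tokens to make the two parts adjacent, and unite the parts. Repeat for as long as possible.

The \emph{loss} of an unspent token is its size minus the number of parts it meets. Each merge increases the total loss by less than $M$. After $2s$ merges there would be at most $k-s$ parts, and the total loss would be at least $(N-2s)(s-2\lambda)>2sM$. So there are fewer than $2s$ merges. The total loss is at most $2sM=\lambda N/10$, so at most $N/10$ tokens have loss greater than $\lambda$.

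We have $M\geq200s\ln k$. By Lemma~\ref{Stars} with $p=\frac1{10}$, we can spend at most $N/5$ further tokens so that any two parts met by a common unspent token are adjacent. At least $N/2$ unspent tokens now meet at least $k-3\lambda$ parts, and these parts are pairwise adjacent.

\medskip\noindent\emph{Step 2: an almost large enough minor.}
Apply Lemma~\ref{Cluster} to these tokens in the system obtained by contracting each part, with $b=s$ and with $3\lambda$ in place of both $\ell$ and $\lambda$. We obtain a set $\mathcal U$ of at most $k+3\lambda\Lambda$ parts, and a family $\SSS$ of unspent tokens with
\[|\SSS|\geq\frac{3\lambda N}{2\Lambda s}\geq\Lambda^{17}\ell,\]
each meeting more than $k-9\lambda$ parts of $\mathcal U$. Each token in $\SSS$ misses at most $\mu:=4\lambda\Lambda$ parts of $\mathcal U$. From now on we work in the uncontracted graph.

Let $\nu$ be the uniform probability measure on $\SSS$, and put
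\[\eta=\Lambda^{-7}\qquad\text{and}\qquad\delta=\Lambda^{-15}.\]
Let $\K$ consist of the parts in $\mathcal U$ for which the tokens missing the part have measure at most $\delta$. Then
\begin{equation}\label{Ksize}
|\K|\geq k-9\lambda-\mu/\delta\geq k-\ell\Lambda^{-23}.
\end{equation}
For $T\in\SSS$ and $K\in\K$, choose a vertex $T(K)\in K$, belonging to $T$ if possible. For a set $P$ of vertices, let $\wh P$ be the family of tokens $T\in\SSS$ such that $T(K)\in P$ for some $K\in\K$.

Fix a spanning tree of each part in $\K$. These trees have fewer than $2s$ edges in total. Deleting a tree edge splits its part into connected sets $P$ and $Q$, and defines a bipartition $\{\wh P,\wh Q\}$ of $\SSS$, possibly with an empty side. Two bipartitions \emph{cross} if all four intersections of their sides have measure at least $\eta$. Bipartitions from the same tree do not cross. Take a maximal collection of disjoint pairs of parts in $\K$ such that the two parts in each pair define two crossing bipartitions. Let $m=\lceil\ell/100\rceil$.

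\medskip\noindent\emph{Step 3: fewer than $m$ pairs.}
In this case we prove the lemma. Set aside the paired parts, of which there are fewer than $\ell/50$. List the bipartitions defined by the tree edges of the other parts of $\K$, adding copies of $\{\varnothing,\SSS\}$ so that the list has length $2s$. No two members of the list cross. Call two tokens \emph{close} if at most $\ell/50$ members of the list separate them.

We claim that some $T_0\in\SSS$ is close to a family of tokens of measure at least $\Lambda^{-5}$. Suppose not. Let $r=\Lambda^2$. Choose $r$ members of the list and $r+2$ tokens of $\SSS$, independently and uniformly. The probability that some two chosen tokens are separated by no chosen bipartition is at most
\[(r+2)^2\Bigl(\Lambda^{-5}+\bigl(1-\tfrac1{100\Lambda}\bigr)^r\Bigr)<\tfrac12.\]
The probability that some two chosen bipartitions have a chosen token in each of their four intersections is at most $r^2(r+2)\eta<\frac12$. Take an outcome in which neither event occurs, and divide the chosen tokens into cells by applying the chosen bipartitions in turn. Each bipartition splits at most one existing cell, so there are finally at most $r+1$ cells. But the $r+2$ tokens lie in different cells. This proves the claim.

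At least $\Lambda^{-5}|\SSS|\geq\Lambda^2\ell$ tokens $T$ are close to $T_0$. For each of them, $T(K)=T_0(K)$ for all but at most $\ell/50$ of the parts $K$ not set aside. By \eqref{Ksize},
\[|T\cap T_0|\geq|\K|-\ell/50-\ell/50-2\mu\geq k-\ell/10.\]

\medskip\noindent\emph{Step 4: at least $m$ pairs.}
In this case we find a $K_{k+1}$ minor, which is a contradiction. For $i=1,\dots,m$, let the crossing bipartitions of the $i$th pair come from splitting its two parts as $P_i\cup Q_i$ and $P_i'\cup Q_i'$, where $\nu(\wh P_i)\geq\frac12$ and $\nu(\wh P_i')\geq\frac12$.

Call two disjoint sets $P,P'$, each contained in a union of at most two parts of $\K$, \emph{linked} if $\nu(\wh P\cap\wh{P'})\geq5\delta$. Then at least $\delta|\SSS|\geq20s\ln k$ tokens meet both sets. By Lemma~\ref{Stars}, any $k^3$ linked pairs can be made adjacent simultaneously.

Let $\Gamma$ be the graph on the $2m$ sets $P_i,P_i'$ in which two sets are joined if they are \emph{not} linked. If $PP'$ is an edge of $\Gamma$, then the symmetric difference of $\wh P$ and $\SSS\setminus\wh{P'}$ has measure less than $10\delta$, because both $\wh P$ and $\wh{P'}$ have measure at least $\frac12$. Hence the ends $P,P'$ of an odd walk of length at most $\Lambda$ satisfy $\nu(\wh P\cap\wh{P'})<10\delta\Lambda<\eta$. So no such walk is closed, and none joins $P_i$ to $P_i'$.

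Choose a vertex of $\Gamma$, and take the smallest ball around it for which the next distance layer has at most a quarter as many vertices as the ball. Keep the ball, discard that layer, and repeat in the rest of $\Gamma$. At most $m/2$ vertices are discarded. Each ball has radius at most $\log_{5/4}(2m)<\Lambda/3$, so it induces a bipartite graph. No edge joins different balls. If $P_i$ and $P_i'$ are in the same ball, then they are on the same side of it. Choosing one side of each ball at random, we find an independent set of $\Gamma$ that contains both $P_i$ and $P_i'$ for at least $m/8$ indices $i$.

Let $\theta_i=\max\{\nu(\wh Q_i),\nu(\wh Q_i')\}\leq\frac12$. Among the indices just found, there is a set $I$ with $|I|\geq\eta m/8$ on which the values $\theta_i$ differ by at most $\eta/2$. For $i\in I$, let $W_i=Q_i\cup Q_i'$. Since the two bipartitions cross, $Q_i$ and $Q_i'$ are linked, and $\nu(\wh W_i)\geq\theta_i+\eta$. Thus for all $i,j\in I$,
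\[\nu(\wh W_i\cap\wh P_j)\geq\theta_i+\eta-\theta_j\geq\eta/2,\]
and similarly for $P_j'$.

Replace the two parts in the $i$th pair by $P_i$ and $P_i'$ for each $i\in I$, and leave the other parts of $\K$ whole. A whole part $K$ has $\wh K=\SSS$. So we have $|\K|$ disjoint connected sets that are linked to each other and to every $W_i$.

By the Cauchy--Schwarz inequality, $\sum_{i,j\in I}\nu(\wh W_i\cap\wh W_j)\geq\eta^2|I|^2$. Since $5\delta\leq\eta^2/4$ and $|I|\geq4/\eta^2$, the graph of linked pairs among the sets $W_i$ has average degree at least $\eta^2|I|/2\geq\ell\Lambda^{-21}/1600$. By Theorem~\ref{KT}, it has a complete minor of order at least $\ell\Lambda^{-22}$. Now make all the linked pairs mentioned above adjacent; in particular, each $W_i$ becomes connected. By \eqref{Ksize}, we obtain a complete minor of order at least $|\K|+\ell\Lambda^{-22}>k$.
\end{proof}

We can now carry out the halving argument.

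\begin{lem}\label{Small}
If $(H,\T)$ is a system with $n\leq k^{10}$ vertices in which every token has exactly $k$ vertices, then $|\T|\leq\Lambda^{104}n$.
\end{lem}

\begin{proof}
We may assume that $n\geq k$. We work in rounds. At the start of a round all remaining tokens are $\ell$-complete for an integer $\ell$, and initially $\ell=k$. Suppose that $\ell\geq\Lambda^{40}$. Let $\lambda=\lfloor\ell/\Lambda^{40}\rfloor$, and declare all remaining tokens \emph{untreated}.

While at least $\Lambda^{103}n$ tokens are untreated, apply Lemma~\ref{Cluster} to them with $b=\Lambda n$. This gives a set $U$ of at most $k+\Lambda\ell$ vertices, and at least $\lambda\Lambda^{101}\geq\Lambda^{60}\ell$ untreated tokens with fewer than $2\lambda$ vertices outside $U$. Their intersections with $U$ satisfy the hypotheses of Lemma~\ref{Ball}. So there are a token $T_0$ and a family $\F$ of at least $\Lambda^2\ell$ untreated tokens, each missing at most $\ell/10$ vertices of $T_0$. (We use only the conclusions of these lemmas, so no token has been spent in finding $\F$.)

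Let $X$ be the set of vertices of $T_0$ that lie in at least $\frac23|\F|$ tokens of $\F$. Then $|T_0\setminus X|\leq3\ell/10$, and any two vertices of $X$ lie together in at least $\frac13|\F|$ tokens of $\F$. Since $T_0$ is $\ell$-complete, Lemma~\ref{Stars} applies to $\F$ with $y=\ell$ and $p=1/(2L)$. It makes $X$ a clique by spending at most $|\F|/L$ tokens of $\F$. Each other token of $\F$ has at least $k-4\ell/10$ vertices in $X$, so is $\lfloor\ell/2\rfloor$-complete. Declare these tokens treated. When fewer than $\Lambda^{103}n$ tokens are untreated, discard them, and start a new round with $\lfloor\ell/2\rfloor$ in place of $\ell$.

After at most $L/2$ rounds we have $\ell<\Lambda^{40}$. At most $|\T|/2$ tokens have been spent, and at most $L\Lambda^{103}n/2$ have been discarded. By Lemma~\ref{Finish}, at most $(5\Lambda^{40}\ln k+1)n$ remain. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Count}]
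For each vertex outside $A$ with at least $k$ neighbours in $A$, take $k$ of these neighbours as a token. With the edgeless graph on $A$, this defines a system. For bounded $k$, the theorem follows from Lemma~\ref{Finish} with $\ell=k$. For large $k$, let $R_0=\Lambda^{104}$; we show that there are at most $2R_0|A|$ tokens.

Suppose not. Let $\phi(x)=2x-x^{3/4}$, and choose a minimal set $V\subseteq A$ that contains more than $R_0\phi(|V|)$ tokens. Let $n=|V|$. Since $\phi(n)\geq n$, Lemma~\ref{Small} gives $n>k^{10}$. Keep exactly $\lfloor R_0\phi(n)\rfloor+1$ of the tokens in $V$. Their incidence graph with $V$ is $K_t$-minor-free and has at most $4R_0n$ vertices. Apply Theorem~\ref{Sep} to this graph and the set $V$. The separator has at most $k^2\sqrt n\leq n^{0.7}$ vertices.

Let $n_i=|X_i\cap V|$. Then $n_i\leq0.7n$ and $n\leq n_1+n_2\leq n+n^{0.7}$, so
\[n_1^{3/4}+n_2^{3/4}\geq n/(0.7n)^{1/4}\geq1.09\,n^{3/4}.\]
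Every kept token whose vertex is outside the separator is contained in $X_1\cap V$ or $X_2\cap V$. By minimality, the number of kept tokens is at most
\[R_0\phi(n_1)+R_0\phi(n_2)+n^{0.7}\leq R_0\bigl(2n+3n^{0.7}-1.09\,n^{3/4}\bigr)\leq R_0\phi(n),\]
a contradiction.
\end{proof}

\section{Colouring \boldmath$K_t$-Minor-Free Graphs}\label{Colouring}

We now prove Theorem~\ref{Tradeoff}. Let $q=k+j$ be the size of the lists. By Theorems~\ref{Count} and~\ref{KT}, there is an integer $R$ with $\log t\leq R\leq(\log t)^{O(1)}$ such that every $n$-vertex $K_t$-minor-free graph has at most $Rkn$ edges, and has at most $R|A|$ vertices outside any set $A$ with at least $k$ neighbours in $A$.

Fix an integer $Q\geq2$, to be chosen later. Let $\ell_i=\lceil q/Q^i\rceil$, so that $\ell_0=q$ and $\ell_i\leq Q\ell_{i+1}$. Let $h$ be the least non-negative integer with $\ell_h\leq j+1$, and put
\[D=Q\,(40R)^{h+2}.\]

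The next lemma finds many vertices with $\ell$ spare colours, for some $\ell$, whose remaining neighbours have degree not much more than $q$.

\begin{lem}\label{Structure}
For every $K_t$-minor-free graph $G$ with $n\geq1$ vertices, there are $\ell\in\{\ell_0,\dots,\ell_h\}$ and $A\subseteq V(G)$ such that:
\begin{enumerate}
\item[(1)] every vertex outside $A$ has degree at most $q+\ell D$ in $G$;
\item[(2)] $G-A$ has maximum degree at most $2\ell D$; and
\item[(3)] at least $n/D$ vertices outside $A$ have at most $q-\ell$ neighbours in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_0$ be the set of vertices of degree greater than $q+\ell_0D$. Given $A_i$, let $S_i$ be the set of vertices outside $A_i$ with at most $q-\ell_i$ neighbours in $A_i$. If $i<h$, let $B_i$ be the set of vertices outside $A_i\cup S_i$ of degree greater than $q+\ell_{i+1}D$, and put $A_{i+1}=A_i\cup S_i\cup B_i$.

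Each pair $(\ell_i,A_i)$ satisfies (1). It also satisfies (2). For $i=0$ this follows from (1). For $i\geq1$, a vertex outside $A_i$ has more than $q-\ell_{i-1}$ neighbours in $A_{i-1}$, so it has fewer than $\ell_iD+\ell_{i-1}\leq2\ell_iD$ neighbours outside $A_i$. We may therefore suppose, for a contradiction, that $|S_i|<n/D$ for every $i$.

Let $i<h$, and let $W$ contain each vertex independently with probability $8Q/D\leq\frac12$. Consider $v\in B_i$. If $v$ has fewer than $q$ neighbours in $A_i$, then it has more than $\ell_iD/Q$ neighbours outside $A_i$. The expected number of these in $W$ is at least $8\ell_i$. By Chebyshev's inequality, at least $\ell_i$ of them are in $W$ with probability at least $\frac12$. So in any case, with probability at least $\frac14$, the vertex $v$ lies outside $A_i\cup W$ and has at least $q\geq k$ neighbours in it. Taking expectations and writing $u=Qn/D$, we get $\frac14|B_i|\leq R(|A_i|+8u)$. Thus
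\[|A_{i+1}|\leq5R|A_i|+33Ru.\]
Since $|A_0|\leq2Rkn/(qD)\leq2Ru$, induction gives $|A_i|\leq(40R)^{i+1}u$. Finally, every vertex outside $A_h\cup S_h$ has at least $q-\ell_h+1\geq k$ neighbours in $A_h$. Hence
\[n\leq(R+1)|A_h|+|S_h|<(40R)^{h+2}u=n,\]
a contradiction.
\end{proof}

We colour by induction, removing a batch of vertices at a time. When the batch is restored, a vertex may gain neighbours of its own colour only if it also gains many neighbours. This limits the number of batches that affect it.

\begin{proof}[Proof of Theorem~\ref{Tradeoff}]
Define
\[f(d)=96D^2\sum_{i=0}^h\frac{\min\bigl\{\max\{d-q+2\ell_iD,\,0\},\ 3\ell_iD\bigr\}}{\ell_i}.\]
This function is non-negative, non-decreasing and at most $288D^3(h+1)$. Let $G$ be a $K_t$-minor-free graph with $n$ vertices and lists of size at least $q$. We prove by induction on $n$ that $G$ has a colouring from these lists in which each vertex $v$ has at most $f(\deg_Gv)$ neighbours of its own colour.

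The case $n=0$ is trivial. A vertex of degree less than $q$ can be coloured last, differently from all its neighbours. So assume that $G$ has minimum degree at least $q$. Take $\ell$ and $A$ from Lemma~\ref{Structure}. Start with $S$ equal to the set of vertices described in (3), and with $F=\varnothing$. Apply the following rules for as long as possible:
\begin{itemize}
\item if a vertex outside $A\cup S\cup F$ has fewer than $\ell/(2D)$ neighbours in $S$, add it to $F$;
\item if a vertex of $S$ has more than $\ell/2$ neighbours in $F$, remove it from $S$.
\end{itemize}
Count the edges $uv$ such that $v$ was in $S$ when $u$ was added to $F$. There are fewer than $n\ell/(2D)$ of them, and each removed vertex $v$ accounts for more than $\ell/2$. So fewer than $n/D$ vertices are removed, and the final set $S$ is non-empty.

Colour $G-S$ by induction. From the list of each $v\in S$, delete the colours of its neighbours in $A\cup F$. At least $\ell/2$ colours remain. Also delete each colour that appears on more than $8D$ of its other coloured neighbours. By (2), fewer than $\ell/4$ colours are deleted in this way. Give each $v\in S$ a uniformly random colour from the more than $\ell/4$ that remain, independently.

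For $u\notin A$, let $E_u$ be the event that at least $48D$ neighbours of $u$ in $S$ receive the colour of $u$. Given the colour of $u$, the number of such neighbours is a sum of independent indicators with mean at most $2\ell D\cdot4/\ell=8D$. So $\mathbb{P}(E_u)\leq2^{-48D}$. The event $E_u$ is independent of the collection of events $E_{u'}$ with $u'$ at distance more than $2$ from $u$ in $G-A$. This leaves at most $(2qD)^2$ other events. Since $D\geq\log t$ and $q<2t$, the Local Lemma gives a colouring in which no $E_u$ occurs.

A vertex of $S$ now has at most $56D\leq f(q)$ neighbours of its own colour. A vertex of $A\cup F$ has gained no such neighbours. Any other vertex has gained at most $48D$. Say it has degree $d$, with $x$ neighbours in $S$. Then $q\leq d\leq q+\ell D$ and $\ell/(2D)\leq x\leq2\ell D$, so
\[f(d)-f(d-x)\geq96D^2x/\ell\geq48D.\]
This completes the induction. The defect is at most $288D^3(h+1)\leq288D^4$.

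It remains to choose $Q$. Let $\rho=\log(q/(j+1))$, so that $0<\rho\leq1+\log(t/(j+1))$ and $h\leq1+\rho/\log Q$. With $\log Q=\lceil\sqrt{\rho\log R}\,\rceil$ we get
\[\log D=O\bigl(\log R+\sqrt{\rho\log R}\,\bigr).\]
Since $\log R=O(\log\log t)$, the theorem follows.
\end{proof}

\section{A Lower Bound for List Colouring}\label{LowerBound}

Our construction adapts the one used by Steiner \cite{Ste} for proper list colouring, in which two cliques are joined by a dense random bipartite graph. The idea of gluing copies along a clique appears in the earlier work of Bar\'at, Joret and Wood \cite{BJW}.

\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $k$ be large, and put
\[d=\Bigl\lfloor\frac{\log k}{4\log\log k}\Bigr\rfloor,\qquad m=\lfloor k/5\rfloor,\qquad a=\lceil m/d\rceil,\qquad p=\frac1{30d},\qquad r=\lceil6pk\rceil.\]
Take disjoint cliques $A$ and $B$ with $|A|=k-a$ and $|B|=m$. Make each pair of vertices, one in $A$ and one in $B$, adjacent independently with probability $1-p$. By the Chernoff bound, with probability $1-o(1)$ each vertex of $B$ has at most $r$ non-neighbours.

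Suppose that this graph has a $K_{k+1}$ minor. More than $a$ branch sets lie inside $B$. At most $m/(2d)\leq a/2$ of these have more than $2d$ vertices, so at least $a/2$ have at most $2d$ vertices. The graph has at most $k+m$ vertices, so at most $m$ branch sets are not singletons. Hence at least $k-2m\geq3m$ branch sets are single vertices of $A$.

Thus there are $\lceil a/2\rceil$ disjoint subsets of $B$, each of size at most $2d$, and $3m$ vertices of $A$ adjacent to all of these sets. The probability of this is at most
\[(m+1)^m\,2^k\exp\bigl(-3m\cdot\tfrac a2\,p^{2d}\bigr)=o(1),\]
because $p^{-2d}\leq(\log k)^{2d}\leq\sqrt k$. So we may fix a $K_{k+1}$-minor-free outcome in which each vertex of $B$ has at most $r$ non-neighbours.

Give the vertices of $A$ pairwise disjoint lists of size $k$, and let $C$ be a set of $a+r$ further colours. For each colouring $\varphi$ of $A$ from its lists, attach $dk$ copies of $B$ to $A$. The resulting graph is $K_{k+1}$-minor-free, since it is obtained by gluing along a clique. Give each vertex in a copy belonging to $\varphi$ the list consisting of $C$ and the colours under $\varphi$ of its neighbours in $A$. This list has at least $k$ colours.

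Consider a colouring from these lists with defect at most $d$, and let $\varphi$ be its restriction to $A$. Since $d|A|<dk$, some copy of $B$ belonging to $\varphi$ has no monochromatic edge to $A$. This copy is a clique coloured from $C$. As $a+r\leq3m/d$, some colour appears on it at least $d/3$ times. So the defect is at least $d/3-1$, which exceeds $\log t/(13\log\log t)$ for large $t$.
\end{proof}

We conclude with two open problems. First, is every $K_t$-minor-free graph $(t-1)$-choosable with defect $(\log t)^{O(1)}$? The only super-polylogarithmic loss in our proof occurs in Lemma~\ref{Structure}, where each of the $h$ scales costs a factor of order $R$. Second, is there a constant $d$ such that every $K_t$-minor-free graph is $(t-1)$-colourable with defect $d$? The counterexamples in \cite{OAI1} rule out $d=0$, and Theorem~\ref{Lower} shows that a positive answer cannot extend to lists.

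\end{document}
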